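\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\half}{\tfrac{1}{2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{exe}[lemma]{Example}

\begin{document}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\om{\omega}

\title{Simple Lie antialgebras: a short classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ovsienko's classification of finite-dimensional
simple Lie antialgebras: there is one over $\bbC$ and there are two over
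$\bbR$. A trace computation shows that the product of odd elements is
bilinear over the even part, up to nilpotent terms. Simplicity then makes
the even part a field, and the Jacobi identity makes the odd part a plane
over this field. The proof uses only the axioms and elementary algebra,
and it is the same for every field of characteristic zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\fa=\fa_0\oplus\fa_1$ be a $\bbZ_2$-graded algebra over a field $\bbK$
of characteristic zero. We write $\a,\b,\g$ for even elements and $a,b,c$
for odd ones, and we assume commutativity in the graded sense:
$$
\a\cdot\b=\b\cdot\a,
\qquad
\a\cdot a=a\cdot\a,
\qquad
a\cdot b=-\,b\cdot a.
$$
No unit is assumed. For subspaces $U,V\subset\fa$, the span of all the
products $u\cdot v$ with $u\in U$ and $v\in V$ is denoted by $U\cdot V$.

\subsection{The definition}

Following Ovsienko \cite{Ovs}, one says that $\fa$ is a
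\textit{Lie antialgebra} when
\begin{gather}
\label{Ass}
\a\cdot(\b\cdot\g)=(\a\cdot\b)\cdot\g,\\[4pt]
\label{Act}
\a\cdot(\b\cdot a)=\half\,(\a\cdot\b)\cdot a,\\[4pt]
\label{Leib}
\a\cdot(a\cdot b)=(\a\cdot a)\cdot b+a\cdot(\a\cdot b),\\[4pt]
\label{Jac}
a\cdot(b\cdot c)+b\cdot(c\cdot a)+c\cdot(a\cdot b)=0.
\end{gather}

\paragraph*{Simple algebras}
We say that $\fa$ is \textit{simple} if $\fa_0$ and $\fa_1$ are both
non-zero and the only graded ideals are $0$ and $\fa$. The first condition
is implicit in the count made in \cite{Ovs}. It excludes only the fields,
viewed as purely even algebras, and the one-dimensional algebras with zero
product.

\subsection{Examples}\label{ExS}

Let $\bbF$ be a field containing $\bbK$, with unit $\e$. The
\textit{tiny Kaplansky superalgebra} $K_3(\bbF)$ has even part $\bbF$, odd
part $\bbF^2$, and products
\begin{equation}
\label{Kthree}
\a\cdot\b=\a\b,
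\qquad
\a\cdot a=\half\,\a a,
\qquad
a\cdot b=\half\det(a,b).
\end{equation}
The identities (\ref{Ass})--(\ref{Leib}) are immediate. The left-hand side
of (\ref{Jac}) is an alternating $\bbF$-trilinear map on $\bbF^2$, so it
vanishes. Thus $K_3(\bbF)$ is a Lie antialgebra over $\bbK$.

This algebra has no non-trivial ideals, graded or not. Indeed,
multiplication by $\e$ acts as $1$ on the even part and as $\half$ on the
odd part, so every ideal is graded. For every non-zero homogeneous $x$
there is $y$ with $x\cdot y=\e$. A non-zero ideal therefore contains $\e$,
and hence the whole algebra.

\subsection{The main result}

\begin{theorem}
\label{Main}
Up to isomorphism, the finite-dimensional simple Lie antialgebras over
$\bbK$ are the algebras $K_3(\bbF)$, where $\bbF$ is a finite field
extension of $\bbK$. In particular:

(i) over $\bbC$ there is exactly one, namely $K_3(\bbC)$;

(ii) over $\bbR$ there are exactly two, namely $K_3(\bbR)$ and $K_3(\bbC)$.
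\end{theorem}

\noindent
Parts (i) and (ii) are the classification theorem
\cite[Theorem~5]{Ovs}. The whole proof is in Section~\ref{ProofS}.

\paragraph*{Earlier proofs}
The algebra $K_3$ goes back to Kaplansky \cite{Kap} and Kac \cite{Kac}.
Lie antialgebras are Jordan superalgebras; this is deduced in \cite{LMG}
from the work of McCrimmon \cite{McC}. One can therefore extract (i) from
the classification of all simple Jordan superalgebras \cite{Kac,Kan}, which
rests on the structure theory of Lie superalgebras.

The direct proof in \cite[Section~4.1]{Ovs} first treats a complex algebra
whose even part has no nilpotent elements. It splits $\fa_0$ by
idempotents, studies the kernel of an associated skew form, and chooses a
Darboux basis. The case with nilpotent elements is only sketched, and the
real case is obtained by complexification. The proof below needs none of
these constructions and has no separate cases. It also supplies an argument
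that the sketch lacks, see Section~\ref{CharS}.

\paragraph*{The origin of the tools}
The derivations of Lemma~\ref{DerL} appear in \cite[Section~3.1]{Ovs}, and
our verification is close to a computation in \cite[Section~1.4]{LMG}.
The trace argument in Lemma~\ref{NilL} is that of Jacobson's lemma
\cite{Jac}. Ideals of the form $\cI\oplus\cI\cdot\fa_1$, together with
derivations of the even part, are a standard tool for unital Jordan
superalgebras with associative even part, see \cite{ZS,Zh}. The use of
(\ref{Jac}) to bound the odd part is also in \cite{Ovs}. Half-unital Lie
antialgebras are studied, as Kaplansky superalgebras, in \cite{Kap,McC};
for the contents of these two works we rely on the account in \cite{LMG}.
We claim no priority for the individual tools. What we offer is the short
argument that combines them, and each of them is proved here.

\section{Classification results}

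In this section we prove Theorem~\ref{Main} and then explain why the
characteristic of $\bbK$ has to enter the proof.

\subsection{Proof of the classification theorem}\label{ProofS}

Let $\fa$ be a finite-dimensional Lie antialgebra. The nilpotent elements
of the commutative associative algebra $\fa_0$ form an ideal $\cN$ of
$\fa_0$. It is spanned by finitely many commuting nilpotent elements, so
$\cN^m=0$ for some $m$.

\begin{lemma}
\label{DerL}
For every $a\in\fa_1$, the map $D_a(\a)=(\a\cdot a)\cdot a$ is a derivation
of $\fa_0$.
\end{lemma}

\begin{proof}
Apply (\ref{Leib}) to the odd elements $\b\cdot a$ and $a$, and use
(\ref{Act}):
$$
\a\cdot D_a(\b)=\half\,D_a(\a\cdot\b)+(\b\cdot a)\cdot(\a\cdot a).
$$
Exchange $\a$ and $\b$ and add the two equalities. The last terms cancel,
and what remains is the Leibniz rule for $D_a$.
\end{proof}

\begin{lemma}
\label{NilL}
For all $\a\in\fa_0$ and $a,b\in\fa_1$, one has
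\begin{equation}
\label{Key}
2\,(\a\cdot a)\cdot b-\a\cdot(a\cdot b)\;\in\;\cN.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ and $X$ be the operators of multiplication by $\a$ and by $D_a(\a)$
on $\fa_0$. They commute, and $X=[D_a,L]$ by Lemma~\ref{DerL}. Hence
$$
\tr\,X^k=\tr\,[X^{k-1}D_a,\,L]=0
\qquad\hbox{for all }k\geq1.
$$
By Newton's identities, $X^n=0$ for some $n$. Applying $X^n$ to $D_a(\a)$,
we get $D_a(\a)\in\cN$. This holds for every odd $a$, and by (\ref{Leib})
the element in (\ref{Key}) equals
$$
(\a\cdot a)\cdot b+(\a\cdot b)\cdot a=D_{a+b}(\a)-D_a(\a)-D_b(\a).
$$
It therefore belongs to $\cN$.
\end{proof}

From now on, $\fa$ is simple.

\begin{lemma}
\label{FieldL}
The algebra $\fa_0$ is a field, and $\fa_0\cdot\fa_1=\fa_1$.
\end{lemma}

\begin{proof}
Let $\cI$ be any non-zero ideal of $\fa_0$ containing $\cN$. By (\ref{Act})
and (\ref{Key}),
$$
\fa_0\cdot(\cI\cdot\fa_1)\subset\cI\cdot\fa_1,
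\qquad
(\cI\cdot\fa_1)\cdot\fa_1\subset\cI.
$$
So $\cI\oplus\cI\cdot\fa_1$ is a non-zero graded ideal of $\fa$, and
therefore
\begin{equation}
\label{All}
\cI=\fa_0,
\qquad
\cI\cdot\fa_1=\fa_1.
\end{equation}
If $\cN\neq0$, we may take $\cI=\cN$. Iterating with the help of
(\ref{Act}), we find $\fa_1=\cN\cdot\fa_1=\cdots=\cN^m\cdot\fa_1=0$, a
contradiction.

Thus $\cN=0$, and (\ref{All}) holds for \textit{every} non-zero ideal of
$\fa_0$, including $\fa_0$ itself. For $\a\neq0$, the ideal $\a\cdot\fa_0$
contains $\a\cdot\a\neq0$, so $\a\cdot\fa_0=\fa_0$. This says that $\fa_0$
is a field.
\end{proof}

\paragraph*{End of the proof}
Write $\bbF=\fa_0$ and let $\e$ be its unit. Define multiplication of odd
elements by scalars from $\bbF$ by
$$
\a c:=2\,\a\cdot c.
$$
By (\ref{Act}), this is an action, and $\e$ acts as the identity on
$\fa_0\cdot\fa_1=\fa_1$. So $\fa_1$ is a vector space over $\bbF$. Since
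$\cN=0$, formula (\ref{Key}) says that the skew product
$\fa_1\times\fa_1\to\bbF$ is $\bbF$-bilinear. It is not zero, for otherwise
$\fa_1$ would be an ideal. We can therefore choose $a,b$ with
$a\cdot b=\half\,\e$, and these are linearly independent over $\bbF$. The
identity (\ref{Jac}) now reads
$$
c=2\,(c\cdot b)\,a+2\,(a\cdot c)\,b
\qquad\hbox{for all }c\in\fa_1.
$$
Hence $a,b$ is a basis of $\fa_1$ over $\bbF$. In this basis the products
are (\ref{Kthree}), so that $\fa\cong K_3(\bbF)$.

The converse was checked in Section~\ref{ExS}. Finally, the only finite
extension of $\bbC$ is $\bbC$, and those of $\bbR$ are $\bbR$ and $\bbC$.
The two real algebras are not isomorphic, since their dimensions are $3$
and $6$. This completes the proof of Theorem~\ref{Main}.\qed

\subsection{The role of the hypotheses}\label{CharS}

The dimension of $\fa_1$ was never used, so it is enough to assume that
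$\fa_0$ is finite-dimensional. Apart from division by $2$, the
characteristic entered only through Newton's identities for an operator on
$\fa_0$. The conclusion $\fa\cong K_3(\bbF)$ thus also holds in odd
characteristic $p>\dim\fa_0$.

This bound is sharp, as a known example shows. It is a truncated form of
the full derivation algebra of \cite{McC}, and is one of the algebras
$V_{1/2}(Z,D)$ of \cite{Zel}, see also \cite[Section~1.3]{Kay}.

\begin{exe}
\label{ModEx}
{\rm
Let $\bbK$ have odd characteristic $p$. Take $\fa_0=\bbK[x]/(x^p)$, let
$\fa_1=\xi\,\fa_0$ be a second copy of this space, and put
$$
\a\cdot(\xi f)=\half\,\xi\,\a f,
\qquad
(\xi f)\cdot(\xi g)=fg'-f'g.
$$
The identities (\ref{Ass}) and (\ref{Act}) are clear, and (\ref{Leib})
follows from the product rule. The left-hand side of (\ref{Jac}) is a
multiple of a determinant with two equal rows.

Left multiplication by $\xi$ sends $\a$ to $\half\,\xi\a$ and $\xi f$ to
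$f'$. Repeating it turns any non-zero homogeneous element into a non-zero
scalar multiple of $\xi$. A non-zero graded ideal thus contains
$\xi\cdot(\xi x)=1$, and hence everything. So $\fa$ is simple, although its
even part is not a field.
}
\end{exe}

\begin{rmk}
{\rm
In \cite[Section~4.1]{Ovs}, the case $\cN\neq0$ is handled by asserting
that the arguments given for $\cN=0$ produce an ideal with even part $\cN$.
Those arguments work in every odd characteristic, whereas the algebra of
Example~\ref{ModEx} has no such ideal. A further step that depends on the
characteristic is therefore necessary. In our proof it is the trace
computation of Lemma~\ref{NilL}.
}
\end{rmk}

\begin{rmk}
{\rm
The same section of \cite{Ovs} treats a separate statement,
\cite[Theorem~1]{Ovs}, which characterizes $K_3$ by its Lie superalgebra of
derivations. That statement needs an additional hypothesis, because the
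direct sum of algebras $K_3(\bbK)\oplus\bbK$ has the same derivations as
$K_3(\bbK)$. Indeed, each summand is an ideal equal to its own square, so
it is preserved by every derivation, and the $\bbK$-algebra $\bbK$ has no
non-zero derivations.
}
\end{rmk}

\end{document}
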